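\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}{(-\Delta)^{\alpha/2}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\numberwithin{equation}{section}

\begin{document}
\title{\bf The harmonic radius for stable processes and uniqueness for a
nearly critical Lane--Emden equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
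{\it Ba\~nuelos and Kulczycki obtained a Poincar\'e inequality for the ground
state of a symmetric stable process by writing it as a limit of averages of
log--concave functions. We use a different averaging for the Robin function of
the fractional Laplacian. In every bounded convex domain, and for every
$0<\alpha<2$, we prove that the associated harmonic radius is concave with a
negative definite Hessian. We then show that in such a domain the equation
$\fl u=u^p$, with zero exterior values, has exactly one positive solution when
$p$ is subcritical and close to the critical exponent. The solution is
nondegenerate. We assume no symmetry, no smoothness of the boundary and no bound
on the energy.}

\smallskip
\centerline{\bf Contents}
\begin{itemize}
\item[\S1.] {\sl Introduction}
\item[\S2.] {\sl A loop formula for the Robin function}
\item[\S3.] {\sl Concentration estimates}
\item[\S4.] {\sl Proof of Theorem \ref{main}}
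\item[\S5.] {\sl Concluding Remarks}
\end{itemize}
\end{abstract}

\section{Introduction}

Whether the Dirichlet problem for $-\Delta u=u^p$ has only one positive solution
in a bounded convex domain is an old question, going back to Kawohl \cite{Ka} and
Dancer \cite{Da}. When $p$ is close to the critical Sobolev exponent the question
is governed by the Robin function, that is, the regular part of the Green
function on the diagonal. Solutions then concentrate at points, and a single
concentration point must be a critical point of this function. Grossi \cite{Gr}
proved uniqueness in this regime for domains with coordinate symmetries. For
convex domains the essential fact is the strict convexity of the Robin function,
due to Caffarelli and Friedman \cite{CF} in the plane and to Cardaliaguet and
Tahraoui \cite{CT} in higher dimensions. Grossi and Takahashi \cite{GT} used it to
rule out concentration at several points, which opened the way to uniqueness
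without symmetry.

The same questions can be asked when Brownian motion is replaced by a symmetric
$\alpha$--stable process, and here much less is known. Dieb, Ianni and Salda\~na
\cite{DIS} proved uniqueness results for $p$ near $1$ and for $\alpha$ near $2$.
Fall and Weth treated the interval \cite{FW2} and ground states in the ball
\cite{FW3}. Near the critical exponent, Choi and Kim \cite{CK} described solutions
of bounded energy in terms of the Green function. The closest work to ours is the
recent paper of De Marchis, Ianni and Salda\~na \cite{DMIS}, on uniqueness for
slightly subcritical problems in symmetric domains. The obstacle in a general
convex domain is the Robin function. The proofs in \cite{CF}, \cite{CT} rest on a
local equation, and as far as we know it has been open whether the stable Robin
function of a convex domain is convex, or even has only one critical point. (See
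\cite{DS} for symmetric domains.) In this paper we settle this question and the
uniqueness question near the critical exponent.

Throughout, $d\ge2$, $0<\alpha<2$, and
$$
m=d-\alpha,\qquad p_*=\frac{d+\alpha}{d-\alpha}.
$$
Let $X_t$ be the process in $\Rd$ with $E_0e^{i\xi\cdot X_t}=e^{-t|\xi|^\alpha}$
and let $q_t(x-y)$ be its transition density. For a bounded convex domain $D$, let
$\tau$ be the exit time and $q_D(t,x,y)$ the density of the killed process. Put
$$
K(x)=\int_0^\infty q_t(x)\,dt=c_{d,\alpha}|x|^{-m},\qquad
G_D(x,y)=\int_0^\infty q_D(t,x,y)\,dt .
$$
The regular part $H_D(x,y)=K(x-y)-G_D(x,y)$ is smooth in $D\times D$. The {\it
Robin function} and the {\it harmonic radius} (we omit a normalizing constant) are
$$
R_D(x)=H_D(x,x),\qquad r_D(x)=R_D(x)^{-1/m}.
$$
We drop the index $D$ when the domain is clear.

Let $\cH$ consist of the functions in $H^{\alpha/2}(\Rd)$ which vanish off $D$,
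with inner product $\cE(u,w)=\int(-\Delta)^{\alpha/4}u\,(-\Delta)^{\alpha/4}w$. By
a solution of
\begin{equation}\label{LE}
\fl u=u^p\ \text{ and }\ u>0\ \text{ in }D,\qquad u=0\ \text{ in }D^c,
\end{equation}
we mean a weak solution in $\cH$. For $1<p<p_*$ such a solution is continuous on
$\Rd$, smooth in $D$, and satisfies $u=G(u^p)$, where $Gf=\int G(\cdot,y)f(y)\,dy$.

Our main result is the following.

\begin{thm}\label{main}
Let $D\subset\Rd$ be a bounded convex domain. There is $p_0=p_0(D,\alpha)<p_*$
such that for $p_0<p<p_*$ problem \eqref{LE} has exactly one solution $u$. The
operator $\fl-pu^{p-1}$ on $\cH$ has exactly one negative eigenvalue and trivial
kernel. As $p\uparrow p_*$, the measures $u^p\,dx/\int u^p$ converge to the unit
mass at the minimum point of $R_D$.
\end{thm}

It depends on the next theorem, which is the stable version of the results in
\cite{CF}, \cite{CT}.

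\begin{thm}\label{radius}
Let $D,D_0,D_1\subset\Rd$ be bounded convex domains.
\begin{itemize}
\item[(i)] The Hessian of $r_D$ is negative definite at every point of $D$. The
power $R_D^{-a}$ is not concave for any $a>1/m$.
\item[(ii)] If $x_0\in D_0$, $x_1\in D_1$ and $0<s<1$, then
$$
r_{(1-s)D_0+sD_1}\big((1-s)x_0+sx_1\big)\ge(1-s)\,r_{D_0}(x_0)+s\,r_{D_1}(x_1).
$$
\end{itemize}
\end{thm}

Since $R_D=r_D^{-m}$ tends to infinity at the boundary (see \eqref{twosided}), we
obtain

\begin{cor}\label{center}
The Hessian of $R_D$ is positive definite in $D$, and $R_D$ has exactly one
critical point $x_D$, which is its minimum point.
\end{cor}

Concavity theorems for the torsion function of the fractional Laplacian are proved
in \cite{Ku}, \cite{LS}, \cite{Tor}. We do not use them. Our use of averaging resembles an
idea of Ba\~nuelos and Kulczycki \cite{BK}. They could not show that the stable
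ground state is log--concave. By conditioning on the subordinator, however, they
wrote it as a limit of averages of log--concave functions, and they proved the
inequality they needed for each function in the average. Averaging destroys
log--concavity, and their argument needs an axis of symmetry. We condition instead
on the {\it shape} of the path and integrate out its size. This exhibits $R_D$ as
an average of functions $\rho^{-m}$ with $\rho$ concave. That class is closed under
averaging, so no symmetry is needed. Reducing an integral over loops to loops of
unit duration is a familiar device in the physics literature; see \cite{GLM}.

In \S2 we derive the averaging formula and prove Theorem \ref{radius}. In \S3 we
show that all solutions of \eqref{LE} concentrate at $x_D$ and nowhere else. In
\S4 we use Corollary \ref{center} to bound the second eigenvalue of the linearized
problem from below, and we deduce Theorem \ref{main}. Extensions and open
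questions are in \S5.

\section{A loop formula for the Robin function}

Write $\delta_D(x)=\dist(x,\partial D)$ and $D(\eta)=\{x\in D:\delta_D(x)>\eta\}$.
Hunt's formula reads
\begin{equation}\label{hunt}
q_t(x-y)-q_D(t,x,y)=E_x\big[q_{t-\tau}(X_\tau-y);\ \tau<t\big].
\end{equation}
Integrating in $t$ gives $H(x,y)=E_xK(X_\tau-y)$. Each $y$--derivative of this
expression is a bounded $\alpha$--harmonic function of $x$, so $H$ is smooth.
Since $H$ is symmetric, we also get, for every multi-index $j$,
\begin{equation}\label{Hbound}
0\le H(x,y)\le c_{d,\alpha}\delta_D(x)^{-m},\qquad
\sup_{x\in D(\eta),\,y\in D}|\partial_x^jH(x,y)|<\infty .
\end{equation}

Let $(Y_s)_{0\le s\le1}$ be the bridge of $X$ from $0$ to $0$ in time $1$ (see
\cite{FPY}) and let $\Gamma$ be the closure of its range. Almost surely $\Gamma$
is compact, contains $0$, and is not $\{0\}$. For such a set and $x\in D$ define
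$$
\rho_\Gamma(x)=\rho_{\Gamma,D}(x)=\sup\{r>0:\ x+r\Gamma\subset\overline D\}.
$$
Let $\|\cdot\|_x$ be the Minkowski functional of $D-x$. It is Lipschitz with
constant $1/\delta_D(x)$, and
\begin{equation}\label{gauge}
1/\rho_\Gamma(x)=\max_{z\in\Gamma}\|z\|_x .
\end{equation}

\begin{thm}\label{loop}
For $x\in D$ we have
$$
R_D(x)=\frac{\alpha\,q_1(0)}{m}\,E\big[\rho_\Gamma(x)^{-m}\big].
$$
\end{thm}

\begin{proof}
Up to any time $s<t$, the bridge from $x$ to $x$ of duration $t$ has density
$q_{t-s}(X_s-x)/q_t(0)$ with respect to $P_x$. By the strong Markov property, it
leaves $D$ by time $s$ with probability
$E_x[q_{t-\tau}(X_\tau-x);\tau\le s]/q_t(0)$. By scaling, this bridge has the law
of $x+t^{1/\alpha}Y_{\cdot/t}$. Letting $s\uparrow t$ and using \eqref{hunt}, we
find
$$
q_t(0)-q_D(t,x,x)=q_1(0)\,t^{-d/\alpha}\,
P\{x+t^{1/\alpha}Y_s\notin D\text{ for some }s<1\}.
$$
By \eqref{gauge}, the event on the right occurs if $t>\rho_\Gamma(x)^\alpha$ and
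fails if $t<\rho_\Gamma(x)^\alpha$. Now integrate in $t$ and apply Fubini's
theorem.
\end{proof}

If $\nu$ is the outer unit normal at a boundary point nearest to $x$, then
$\rho_\Gamma(x)\le\delta_D(x)/\max_{z\in\Gamma}z\cdot\nu$. The law of $\Gamma$ is
rotation invariant, so Theorem \ref{loop} and \eqref{Hbound} give
\begin{equation}\label{twosided}
c\,\delta_D(x)^{-m}\le R_D(x)\le C\,\delta_D(x)^{-m}.
\end{equation}

For strict concavity we need to know that $\rho_\Gamma$ may increase in any given
direction.

\begin{lem}\label{signs}
Let $x\in D$, $|e|=1$ and $0<h<\delta_D(x)$. Then
$P\{\rho_\Gamma(x-he)>\rho_\Gamma(x)\}>0$.
\end{lem}

\begin{proof}
For the segment $S=[0,e]$ we have $\rho_S(x-he)=\rho_S(x)+h$. Let $T$ be the open
$\theta$--neighborhood of $S$. The bridge stays in $T$ and satisfies
$Y_{1/2}\in B(e,\theta)$ with probability
$$
\frac1{q_1(0)}\int_{B(e,\theta)}q_T(1/2,0,y)^2\,dy>0 .
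$$
On this event \eqref{gauge} gives
$|1/\rho_\Gamma(x')-1/\rho_S(x')|\le\theta/\delta_D(x')$ for all $x'\in D$. It
remains to take $\theta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radius}]
Put $D_s=(1-s)D_0+sD_1$ and $x_s=(1-s)x_0+sx_1$. If
$x_i+r_i\Gamma\subset\overline{D_i}$ for $i=0,1$, then
$x_s+((1-s)r_0+sr_1)\Gamma\subset\overline{D_s}$. Hence, for every $\Gamma$,
\begin{equation}\label{rhoconc}
\rho_{\Gamma,D_s}(x_s)\ge(1-s)\rho_{\Gamma,D_0}(x_0)+s\rho_{\Gamma,D_1}(x_1).
\end{equation}
The functional $\rho\mapsto(E\rho^{-m})^{-1/m}$ is increasing and homogeneous on
positive random variables, and it is superadditive by the reverse Minkowski
inequality. So (ii) follows from Theorem \ref{loop}.

For (i), fix $x\in D$ and a unit vector $e$, and write $\rho=\rho_\Gamma(x)$. By
\eqref{rhoconc}, $\rho_\Gamma$ is concave in $D$. Let $\rho\xi$ be its right
derivative at $x$ in the direction $e$. Then
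\begin{equation}\label{support}
0<\rho_\Gamma(x+he)\le\rho\,(1+h\xi),\qquad |h|<\delta_D(x),
\end{equation}
and in particular $|\xi|\le1/\delta_D(x)$. Let $\widetilde E$ denote expectation
for the probability measure proportional to $\rho^{-m}\,dP$. Theorem \ref{loop}
and \eqref{support} give
$$
R(x+he)\ge R(x)\,\widetilde E(1+h\xi)^{-m}.
$$
Both sides are smooth near $h=0$ and agree at $h=0$. Therefore
$\partial_eR=-mR\,\widetilde E\xi$ and
$\partial_e^2R\ge m(m+1)R\,\widetilde E\xi^2$ at $x$. It follows that
$$
\frac{\partial_e^2r}{r}=-\frac1m\frac{\partial_e^2R}{R}
+\frac{m+1}{m^2}\Big(\frac{\partial_eR}{R}\Big)^2\le-(m+1)\,\widetilde{\Var}(\xi).
$$
By \eqref{support} and Lemma \ref{signs} for $e$ and $-e$, the variable $\xi$
takes each sign with positive probability. So its variance is positive. Finally,
a positive concave function on $D$ is at least $c\,\delta_D$, and by
\eqref{twosided} this fails for $R^{-a}$ when $a>1/m$.
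\end{proof}

\section{Concentration estimates}

In this section $p=p_n\uparrow p_*$ and $u=u_n$ is an arbitrary solution of
\eqref{LE}. We usually omit the index $n$ and pass to subsequences without
relabeling. Constants do not depend on $n$. Write $\br y=1+|y|$. Fix
$\gamma\in(0,\alpha)$ such that no integer multiple of $\gamma$ equals $1$ or $m$.
Since $m(p_*-1)=2\alpha$, we may assume
\begin{equation}\label{gamma}
m(p-1)\ge\alpha+\gamma,\quad\text{that is,}\quad mp\ge d+\gamma .
\end{equation}
Let $x_n$ be a maximum point of $u$, and put
$$
M=u(x_n),\qquad\beta=\frac\alpha{p-1},\qquad\eps=M^{-1/\beta},\qquad
\kappa=\eps^{m-\beta},\qquad f=u^p .
$$
Note that $\beta\to m/2$.

We use the following known facts.

\begin{itemize}
\item[(A)] (\cite{RS1}) Suppose $w\ge0$ solves $\fl w=cw^p$ in $B(0,2)$ with
$0\le c\le1$. Suppose also that $\sup_{B(0,2)}w$ and $\int w\br y^{-d-\alpha}dy$
are bounded by a constant. Iterating the interior Schauder estimates, $w$ and
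$\nabla w$ are then uniformly bounded and H\"older continuous on $B(0,1)$.

\item[(B)] (\cite{CLO}, \cite{Li}) The bounded positive solutions of
$V=K*V^{p_*}$ in $\Rd$ are $V(y)=hU(h^{2/m}(y-y_0))$, where $h>0$, $y_0\in\Rd$ and
$U(y)=(1+c|y|^2)^{-m/2}$ with $c=c(d,\alpha)$. If $A=\int U^{p_*}$, then
$\int V^{p_*}=A/h$.

\item[(C)] (\cite{FW1}) For $p=p_*$, problem \eqref{LE} has no solution in
$\cH\cap C(\Rd)$ in a bounded convex (more generally, star-shaped) domain.
\end{itemize}

The goal of this section is the following theorem.

\begin{thm}\label{single}
Let $v(y)=u(x_n+\eps y)/M$. Along a subsequence, $M\to\infty$, $x_n\to x_D$, and
$v\to U$ in $C^1_{loc}(\Rd)$. Moreover,
\begin{equation}\label{vdecay}
v(y)\le C\br y^{-m},\qquad y\in\Rd .
\end{equation}
\end{thm}

The plan of the proof is the usual one in blow-up analysis (compare \cite{JLX},
\cite{CK}), but we must also produce the energy bound and allow corners. We begin
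at the boundary. The first lemma combines the Kelvin transform argument of
\cite{FLN} with the moving planes of \cite{CLL}; see \cite{RS2} for smooth convex
domains.

\begin{lem}\label{layer}
There is $\eta>0$ such that
$$
f(x)\le C\int_{D(\eta)}f\le C',\qquad x\in D\setminus D(2\eta).
$$
In particular $\int_Df\le C$.
\end{lem}

\begin{proof}
Let $\varphi_1$ be the Dirichlet ground state, with eigenvalue $\lambda_1$ and
$\int\varphi_1=1$. Then
$\int f\varphi_1=\lambda_1\int u\varphi_1\le\lambda_1(\int f\varphi_1)^{1/p}$,
which gives the second inequality. For the first, by compactness, it is enough to
find for each $x_0\in\partial D$ a ball $B$ with $\overline B\subset D$ such that
$u\le C\inf_Bu$ in a fixed neighborhood of $x_0$.

Let $\mathcal C$ be the open convex cone generated by $D-x_0$ and $\mathcal C'$
its dual cone. These cones meet. Otherwise some $w\ne0$ would be nonnegative on
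$\mathcal C$ and nonpositive on $\mathcal C'$, and then $w\in\mathcal C'$ and
$|w|^2\le0$. Take a unit vector $e\in\mathcal C\cap\mathcal C'$ and translate so
that $x_0=e$. Then $D$ does not meet $B(0,1)$, and $e$ points into $D$ at $x_0$.
Let $D^*\subset B(0,1)$ be the image of $D$ under $x\mapsto x/|x|^2$. The function
$u^*(x)=|x|^{-m}u(x/|x|^2)$ vanishes off $D^*$ and solves
$$
\fl u^*=|x|^{-(d+\alpha-mp)}(u^*)^p\quad\text{in }D^*,\qquad d+\alpha-mp\ge0 .
$$
By convexity, $D$ contains a cone of fixed size about the direction $e$ at each of
its points near $x_0$. So there is $c>0$ such that $x-te'\in D^*$ whenever
$x\in D^*\cap B(e,c)$, $|e'|=1$, $|e'-e|<c$ and $0<t<c$.

Take $h>0$ small, in particular smaller than the inradius of $D^*$. Let
$|e'-e|<h$ and $1-h<\lambda<1$. Write $\Sigma_\lambda=\{x\cdot e'>\lambda\}$ and
let $x^\lambda$ be the reflection of $x$ in $\partial\Sigma_\lambda$. For small
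$h$, the cap $D^*\cap\Sigma_\lambda$ lies in $B(e,c)$ and its reflection lies in
$D^*$. We claim that $w_\lambda(x)=u^*(x)-u^*(x^\lambda)\le0$ in $\Sigma_\lambda$.

Suppose $w_\lambda$ has a positive maximum over $\Sigma_\lambda$ at $x$. Then
$x,x^\lambda\in D^*$ and $|x^\lambda|\le|x|$, so
$\fl w_\lambda(x)\le C_uw_\lambda(x)$, with $C_u$ independent of $\lambda$. Put
$k(z)=|z|^{-d-\alpha}$. Since $w_\lambda$ is odd under the reflection, this gives
\begin{equation}\label{planes}
\int_{\Sigma_\lambda}\!(w_\lambda(x)-w_\lambda(y))\big(k(x-y)-k(x-y^\lambda)\big)dy
+\frac{c'\,w_\lambda(x)}{(x\cdot e'-\lambda)^{\alpha}}\le C_u'w_\lambda(x),
\end{equation}
where $c'>0$ and the integrand is nonnegative. Thus $x\cdot e'-\lambda$ is bounded
below, and the claim holds for $\lambda$ near $1$.

Suppose the claim holds for all $\lambda\ge\lambda_0>1-h$ and fails along
$\lambda_j\uparrow\lambda_0$. The maximum points accumulate at a point of
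$\Sigma_{\lambda_0}$ and the maxima tend to $0$. Fatou's lemma in \eqref{planes}
gives $w_{\lambda_0}\equiv0$. Then $D^*$ is symmetric about
$\partial\Sigma_{\lambda_0}$ and lies in a slab of width less than $2h$, which is
impossible. The claim is proved.

It follows that $u^*(x)\le u^*(x-te')$ for $x\in D^*$ close to $e$, $|e'-e|<h$ and
$0<t<h$. For every such $x$ the points $x-te'$ cover one fixed small ball about
$(1-h/2)e$. Inverting back finishes the proof.
\end{proof}

We fix this $\eta$ from now on. Next comes the identity behind all our Pohozaev
arguments. For a vector field $Z\in C_c^\infty(D;\Rd)$ put
$$
\cL_ZG(x,y)=Z(x)\cdot\nabla_xG(x,y)+Z(y)\cdot\nabla_yG(x,y).
$$
Since $\cL_ZK=(Z(x)-Z(y))\cdot\nabla K(x-y)$, \eqref{Hbound} shows that
$|\cL_ZG|\le C_ZK(x-y)$.

\begin{lem}\label{identity}
If $f_1,f_2$ are bounded and $f_i,Gf_i\in C^1(D)$, then
\begin{equation}\label{bilinear}
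\int f_1\,Z\cdot\nabla Gf_2+\int f_2\,Z\cdot\nabla Gf_1
=\iint\cL_ZG(x,y)f_1(x)f_2(y)\,dx\,dy .
\end{equation}
In particular, for $f=u^p$,
\begin{equation}\label{poho}
\iint\cN(x,y)f(x)f(y)\,dx\,dy=0,\qquad
\cN=\cL_ZG+\frac{\dv Z(x)+\dv Z(y)}{p+1}\,G .
\end{equation}
\end{lem}

\begin{proof}
Let $\Psi_t$ be the flow of $Z$. We differentiate
$\iint G(\Psi_tx,\Psi_ty)f_1(x)f_2(y)$ at $t=0$ in two ways. Dominated convergence
gives the right side of \eqref{bilinear}. If we first change variables, we get
$-\int\dv(f_1Z)\,Gf_2-\int\dv(f_2Z)\,Gf_1$, which is the left side. For
\eqref{poho}, take $f_1=f_2=f$ and use
$(p+1)\int f\,Z\cdot\nabla u=-\int uf\dv Z$.
\end{proof}

We now rescale. First, $M\to\infty$. Indeed, if $M$ stayed bounded, then (A) and
$u\le C\,G1$ would give a uniform limit solving \eqref{LE} with $p=p_*$. The limit
is nonzero because $M^{p-1}\|G1\|_\infty\ge1$, and this contradicts (C).

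Call $z_n\in D$ a {\it concentration sequence} if $\liminf u(z_n)/M>0$. By Lemma
\ref{layer}, $z_n\in D(2\eta)$ for large $n$. Given such a sequence, put
$$
v(y)=u(z_n+\eps y)/M,\qquad F=v^p,\qquad\Omega=(D-z_n)/\eps .
$$
Then $0\le v\le1$, $v=G_\Omega F$ and $\int f=\kappa\int F$. By scaling and
\eqref{Hbound}, for $|y|\le\eta/\eps$ and $z\in\Omega$,
\begin{equation}\label{Hscaled}
0\le H_\Omega(y,z)\le C\eps^m,\qquad|\nabla_yH_\Omega(y,z)|\le C\eps^{m+1}.
\end{equation}
Also $\eps^m\le CK(y-z)$ for all $y,z\in\Omega$. We measure the mass seen from
distance $L$ by the continuous increasing function
$$
\Phi(L)=\int(1+|y|/L)^{-m}F(y)\,dy .
$$

\begin{lem}\label{limit}
Along a subsequence, $v$ converges in $C^1_{loc}$ to one of the functions $V$ in
{\rm(B)}, and $A_V:=\int V^{p_*}\ge A$. For each fixed $L$ we have
$\lim\Phi(L)<A_V$.
\end{lem}

\begin{proof}
By (A) there is a limit $V\not\equiv0$ with $0\le V\le1$ and $\fl V=V^{p_*}$. By
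\eqref{Hscaled} and Lemma \ref{layer}, on compact sets
$$
0\le K*F-v\le C\eps^m\!\int F=C\eps^\beta\!\int f\to0 .
$$
Fatou's lemma gives $V\ge K*V^{p_*}$. The difference is bounded and
$\alpha$--harmonic in $\Rd$, hence constant. The constant is $0$, for otherwise
$K*V^{p_*}=\infty$. So (B) applies, with $h\le1$. Moreover
$\int KF\to V(0)=\int KV^{p_*}$, so $KF\to KV^{p_*}$ in $L^1$. Hence
$\Phi(L)\to\int(1+|y|/L)^{-m}V^{p_*}<A_V$.
\end{proof}

\begin{lem}\label{decay}
Let $\sigma=\sigma_n\ge0$ be $1$--Lipschitz functions on $\Rd$. Assume that
\begin{itemize}
\item[(a)] $\int(1+|y-z|/\sigma(y))^{-m}F(z)\,dz\le C$ whenever $\sigma(y)>0$;
\item[(b)] for each $t>0$ there is $T$ such that $v\le t$ on $\{\sigma\ge T\}$ for
all large $n$.
\end{itemize}
Then $v\le C(1+\sigma)^{-m}$ for large $n$.
\end{lem}

\begin{proof}
Let $N=\sup\sigma^mv$, which is finite for each $n$. Suppose $\sigma(y)\ge2T$ and
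put $B=B(y,\sigma(y)/2)$. On $B$ we have $\sigma\ge\sigma(y)/2\ge T$. From
$v\le K*F$ and (a),
$$
\sigma(y)^mv(y)\le C+2^mN\int_BK(y-z)v(z)^{p-1}dz .
$$
By (a), $\int_BF\le C$. Split the last integral at $|y-z|=s$ and use H\"older's
inequality and \eqref{gamma} on the outer part. This bounds the integral by
$Cs^\alpha t^{p-1}+Cs^{-\gamma/p}$. Choose $s$ large and then $t$ small, so that
this is less than $2^{-m-1}$. Where $\sigma<2T$ we use $v\le1$. Thus
$N\le C+(2T)^m+N/2$.
\end{proof}

The next proposition replaces an assumption of bounded energy.

\begin{prop}\label{isolated}
Let $z_n$ be a concentration sequence with $v\to V$. For every $\theta>0$ there is
$r>0$ such that $\limsup\Phi(r/\eps)\le A_V+\theta$.
\end{prop}

\begin{proof}
Suppose this fails for some $\theta$, which we may take less than $4^{-m}A$. By a
diagonal choice and Lemma \ref{limit}, there are $L=L_n$ with
$$
L\to\infty,\qquad L\eps\to0,\qquad\Phi(L)=A_V+\theta .
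$$
Let $\sigma(y)=\min\{|y|,(3L-|y|)_+\}$. Condition (a) of Lemma \ref{decay} follows
from $\Phi(L)\le C$. If (b) failed, there would be another concentration sequence
$z_n+\eps y_n$ with $|y_n|\to\infty$ and $|y_n|\le3L$. By Lemma \ref{limit} this
would give $\liminf\Phi(L)\ge A_V+4^{-m}A$. So (b) holds, and
\begin{equation}\label{Flocal}
F(y)\le C\br y^{-d-\gamma},\qquad|y|\le5L/2 .
\end{equation}
Put $I=\{|y|<L/2\}$, $J=\{L/2\le|y|\le2L\}$ and $O=\{|y|>2L\}$. By \eqref{Flocal},
the contribution of $I\cup J$ to $\Phi(L)$ tends to $A_V$. Hence
\begin{equation}\label{outer}
cL^{-m}\le\int_OKF\le CL^{-m}.
\end{equation}

Apply \eqref{poho} in $\Omega$ with $Z(y)=y\,\chi(y/L)$, where
$\chi\in C_c^\infty(B(0,2))$ equals $1$ on $B(0,1)$. By \eqref{Hscaled},
$|\cN(y,z)|\le CK(y-z)$ with $C$ independent of $n$. We consider the regions in
turn.

On $O\times O$ we have $\cN=0$. On $I\times I$, since $p<p_*$,
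$$
\cN\ge\Big(\frac{2d}{p+1}-m\Big)K(y-z)-C\eps^m\ge-C\eps^m ,
$$
and $\eps^m=o(L^{-m})$. On $J$ we have $K*F\le CL^{-m}$, by \eqref{Flocal} and
$\Phi(L)\le C$. Since $\int_JF\le CL^{-\gamma}$, pairs with a point in $J$
contribute $o(L^{-m})$. Finally, for $y\in I$ and $z\in O$ we have
$|\nabla_yG_\Omega(y,z)|\le CK(z)/L$, and so
$$
\cN(y,z)=\frac d{p+1}\,G_\Omega(0,z)+O\big(|y|L^{-1}K(z)\big).
$$
Here $\int_IF\to A_V$ and $L^{-1}\int_I|y|F\to0$. Altogether, \eqref{poho} and the
upper bound in \eqref{outer} give
\begin{equation}\label{small}
\int_OG_\Omega(0,z)F(z)\,dz=o(L^{-m}).
\end{equation}

Let $O'$ be the part of $O$ corresponding to $D(\eta)$. As $G_D\ge cK$ on
$D(\eta)\times D(\eta)$, \eqref{small} gives $\int_{O'}KF=o(L^{-m})$. On
$\Omega\cap O\setminus O'$ we have $K\le C\eps^m$. By Lemma \ref{layer},
$$
\int_{O\setminus O'}KF\le C\eps^m\Big(\int_{I\cup J}F+\int_{O'}F\Big)
\le C\eps^m+C\int_{O'}KF=o(L^{-m}).
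$$
This contradicts the lower bound in \eqref{outer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
Take $z_n=x_n$. The limit in Lemma \ref{limit} has its maximum $1$ at the origin,
so it is $U$. Since $D$ is bounded, Proposition \ref{isolated} gives
$\int F\le C$.

Start with $y^1=0$. Given $y^1,\dots,y^k$, put $\sigma(y)=\min_j|y-y^j|$. If
condition (b) of Lemma \ref{decay} fails, we pass to a subsequence and add a point
$y^{k+1}$ with $\sigma(y^{k+1})\to\infty$ and $\liminf v(y^{k+1})>0$. By Lemma
\ref{limit}, each point contributes at least $A$ to $\liminf\int F$. So the
process stops. Condition (a) holds because $\int F\le C$, and we obtain
\begin{equation}\label{multi}
v(y)\le C\big(1+\min_j|y-y^j|\big)^{-m}.
\end{equation}
Let $P_j=\lim(x_n+\eps y^j)\in D$. These points are distinct. Indeed, if $P_i=P_j$
with $i\ne j$, then for the $j$-th sequence
$\liminf\Phi(r/\eps)\ge A_V+2^{-m}A$ for every $r>0$, contrary to Proposition
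\ref{isolated}. By \eqref{multi}, $f\,dx/\kappa$ converges weakly to a sum of
masses $A_j>0$ at the points $P_j$. Also $f\le C\kappa^p$ outside any fixed
neighborhood of these points, and $\kappa\to0$.

We finish as in \cite{GT}. Take $x_D$ as the origin, and apply \eqref{poho} with a
fixed field $Z$ equal to $P_j$ on a small ball about each $P_j$. Pairs with a
point outside these balls contribute at most
$C\kappa^p\int_DK*f\le C\kappa^{p+1}$. On the remaining set $\cN$ is continuous,
since $\cL_ZK=0$ when both points lie in the same ball. Dividing by $\kappa^2$, we
get in the limit
\begin{multline}\label{KR}
-\sum_jA_j^2\,P_j\cdot\nabla R(P_j)\\
+\sum_{i\ne j}A_iA_j\big(P_i\cdot\nabla_xG(P_i,P_j)+P_j\cdot\nabla_yG(P_i,P_j)\big)=0 .
\end{multline}
By Corollary \ref{center}, $P_j\cdot\nabla R(P_j)\ge0$, with equality only if
$P_j=0$. By scaling, $t^mG_D(tx,ty)=G_{D/t}(x,y)$, and this is nonincreasing in
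$t$ because $D/t$ shrinks. So each bracket in \eqref{KR} is at most
$-mG(P_i,P_j)<0$. Therefore $k=1$ and $P_1=x_D$, and \eqref{multi} becomes
\eqref{vdecay}.
\end{proof}

\section{Proof of Theorem \ref{main}}

A solution $u$ is the first eigenfunction of the problem
$\fl\varphi=\mu\,pu^{p-1}\varphi$, with eigenvalue $1/p$. The second eigenvalue is
$$
\mu(u)=\min\Big\{\frac{\cE(w,w)}{p\int u^{p-1}w^2}:\ 0\ne w\in\cH,\ \int u^pw=0\Big\}.
$$
Theorem \ref{main} will follow from a lower bound for it. For the Laplacian, these
eigenvalues were related to the Hessian of the Robin function by Grossi and
Pacella \cite{GP}.

\begin{thm}\label{gap}
There is $p_0<p_*$ such that $\mu(u)>1$ for every solution $u$ of \eqref{LE} with
$p_0<p<p_*$.
\end{thm}

We argue by contradiction. Suppose $p_n\uparrow p_*$ and $\mu=\mu(u_n)\le1$, and
keep the notation of Theorem \ref{single}. Let $\varphi$ be a minimizer. It is
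bounded, smooth in $D$, and satisfies $\varphi=G(\mu pu^{p-1}\varphi)$. Normalize
it by $\|\varphi\|_\infty=1$, and put
$$
\phi(y)=\varphi(x_n+\eps y),\qquad g=\mu p\,v^{p-1}\phi,\qquad Q=\int g .
$$
Then $\phi=G_\Omega g$. By \eqref{gamma} and \eqref{vdecay},
\begin{equation}\label{gphi}
|g|\le C\br y^{-\alpha-\gamma}|\phi| .
\end{equation}

\begin{lem}\label{eigdecay}
We have $|\phi|\le C\br y^{-m}$ and
\begin{equation}\label{gdecay}
|g(y)|\le C|Q|\br y^{-d-\gamma}+C\br y^{-d-1-\gamma}.
\end{equation}
\end{lem}

\begin{proof}
For $k>0$, $k\ne m$, we have $K*\br\cdot^{-\alpha-k}\le C\br y^{-\min(k,m)}$.
Starting from $|\phi|\le1$ and using \eqref{gphi} finitely many times, we get the
first bound. Hence
\begin{equation}\label{induct}
|g(y)|\le C|Q|\br y^{-d-\gamma}+C\br y^{-d-k}
\end{equation}
holds with $k=\gamma$. For $y\in\Omega$ with $|y|\ge1$, write
$$
\phi(y)=Q\,G_\Omega(y,0)+\int\big(G_\Omega(y,z)-G_\Omega(y,0)\big)g(z)\,dz .
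$$
If $|z|\ge|y|/2$, the difference is at most $K(y-z)+K(y)$ in absolute value. If
$|z|<|y|/2$, it is at most $C|z||y|^{-m-1}$. This follows from \eqref{Hscaled} and
the symmetry of $H_\Omega$ when $|z|\le\eta/\eps$, and from $|z|\ge c|y|$
otherwise. So \eqref{induct} with $k\ne1$ implies
$$
|\phi(y)|\le C|Q|\br y^{-m}+C\br y^{-m-\min(k,1)}.
$$
By \eqref{gphi}, we get \eqref{induct} with $k$ replaced by $\gamma+\min(k,1)$.
After finitely many steps $k=1+\gamma$.
\end{proof}

By the lemma and interior estimates, we may assume that $\mu\to\mu_\infty\le1$ and
that $\phi$ converges uniformly to some $\phi_\infty\not\equiv0$. The limit
satisfies
$$
\phi_\infty=\mu_\infty p_*K*(U^{p_*-1}\phi_\infty),\qquad|\phi_\infty|\le CU,
\qquad\int U^{p_*}\phi_\infty=0 .
$$
The solutions of this equation are known (see \cite{DPS}). Under stereographic
projection, $\phi_\infty/U$ is a spherical harmonic of some degree $j$, and
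$\mu_\infty$ is a strictly increasing function of $j$ which equals $1$ at $j=1$.
The orthogonality excludes $j=0$. Thus $\mu_\infty=1$ and
$$
\phi_\infty=b_0W+b\cdot\nabla U,\qquad W=y\cdot\nabla U+\tfrac m2U,\qquad(b_0,b)\ne0 .
$$
The limit of $g$ is $g_\infty=p_*U^{p_*-1}\phi_\infty$, and integration by parts
gives
\begin{equation}\label{moments}
\int g_\infty=-\tfrac m2Ab_0,\qquad\int y\,g_\infty\,dy=-Ab\quad\text{if }b_0=0 .
\end{equation}

The next proposition contains the two identities from which we get a
contradiction.

\begin{prop}\label{two}
There are numbers $\Lambda=\Lambda_n\ge0$, constants $N_0,N_1>0$, and functions
$\omega_0,\omega_1$, uniformly bounded on $D$ and in $C^2(B(x_D,\eta/4))$, such
that
\begin{align}
\Lambda\,(N_0b_0+o(1))&=\int g(y)\,\omega_0(x_n+\eps y)\,dy,\label{dil}\\
\Lambda\,\eps^{-1}(N_1|b|^2+o(1))&=\int g(y)\,\omega_1(x_n+\eps y)\,dy.\label{tra}
\end{align}
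At the point $x_n$,
\begin{equation}\label{omegalim}
\omega_0\to mR(x_D),\quad\nabla\omega_0\to0,\quad
\omega_1\to0,\quad\nabla\omega_1\to\tfrac12\nabla^2R(x_D)\,b .
\end{equation}
\end{prop}

\begin{proof}
Let $Z$ be a vector field and $a$ a function, both smooth with compact support in
$D$. Put $\psi=Z\cdot\nabla u+au$ and $\hat g=\mu pu^{p-1}\varphi$. Then
$$
\frac1\mu\int\hat g\psi=\int\varphi\,(Z\cdot\nabla f+paf)
=-\int f\,Z\cdot\nabla\varphi-\int(\dv Z-pa)f\varphi .
$$
We subtract $\int\hat g\psi$ and use \eqref{bilinear} with $u=Gf$ and
$\varphi=G\hat g$. This gives
\begin{equation}\label{linpoho}
\Big(\frac1\mu-1\Big)\int\hat g\psi=\|f\|_1\int\hat g\,\omega,\qquad
\omega(x)=\frac1{\|f\|_1}\int\mathcal K(x,y)f(y)\,dy,
\end{equation}
where $\mathcal K=-\cL_ZG-\big(a(x)+\dv Z(y)-pa(y)\big)G$.

Fix $\chi\in C_c^\infty(B(x_D,\eta))$ equal to $1$ on $B=B(x_D,\eta/2)$. We use
the two choices
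$$
(Z,a)=\big(\chi\,(x-x_n),\ \beta\chi\big),\qquad(Z,a)=(\chi\,b,\ 0),
$$
and call the resulting functions $\omega_0$ and $\omega_1$. Since
$d-(p-1)\beta=m$, the terms containing $K$ cancel on $B\times B$. There
$$
\mathcal K_0=(x-x_n)\cdot\nabla_xH+(y-x_n)\cdot\nabla_yH+mH,\qquad
\mathcal K_1=b\cdot(\nabla_xH+\nabla_yH).
$$
So in both cases $\mathcal K(\cdot,y)$ is bounded in $C^2(B(x_D,\eta/4))$,
uniformly in $y\in D$. For $x$ outside this ball we use $|\mathcal K|\le CK$, and
\eqref{vdecay} gives $K*f(x)\le C\|f\|_1$. This proves the bounds on $\omega_i$.
The measures $f\,dx/\|f\|_1$ converge to the unit mass at $x_D$. By the symmetry
of $H$ we have $2\nabla_xH=\nabla R$ and $2\nabla_x(\nabla_x+\nabla_y)H=\nabla^2R$
on the diagonal. Since $\nabla R(x_D)=0$, \eqref{omegalim} follows.

Put $\Lambda=(1/\mu-1)\,\eps^{-m}/\int F$. In the variable $y$, \eqref{linpoho}
says that the right sides of \eqref{dil} and \eqref{tra} equal
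$$
\Lambda\int g\,\chi\,(y\cdot\nabla v+\beta v)\,dy\qquad\text{and}\qquad
\Lambda\,\eps^{-1}\int g\,\chi\;b\cdot\nabla v\,dy,
$$
where $\chi$ is evaluated at $x_n+\eps y$. On the support of this cutoff we have
$|\nabla v|\le C\br y^{-m-1}$, by \eqref{vdecay} and (A) applied to a rescaling of
$v$ on $B(y,\br y/4)$. By dominated convergence and parity, the two integrals tend
to $N_0b_0$ and $N_1|b|^2$, where $N_0=p_*\int U^{p_*-1}W^2$ and
$N_1=p_*\int U^{p_*-1}(\partial_1U)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
By \eqref{moments} and \eqref{omegalim}, the right side of \eqref{dil} tends to
$-\frac{m^2}2AR(x_D)b_0$. Since $\Lambda\ge0$, this forces $b_0=0$. Hence $b\ne0$.

For $\omega=\omega_0$ or $\omega_1$ we claim that
\begin{equation}\label{expand}
\int g(y)\,\omega(x_n+\eps y)\,dy
=Q\,\omega(x_n)-\eps A\,b\cdot\nabla\omega(x_n)+o(|Q|+\eps).
\end{equation}
We have $|\omega(x_n+\eps y)-\omega(x_n)|\le C\min(1,\eps|y|)$. By \eqref{gdecay},
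the integral of $g$ times this difference over $|y|>T$ is at most
$C(|Q|+\eps)T^{-\gamma}$ in absolute value. Over $|y|\le T$ it equals
$\eps\,\nabla\omega(x_n)\cdot\int_{|y|\le T}y\,g_\infty+o(\eps)$. Letting
$T\to\infty$ and using \eqref{moments} proves \eqref{expand}.

Now \eqref{dil}, \eqref{omegalim} and \eqref{expand} give
$mR(x_D)Q=o(\Lambda+|Q|+\eps)$, so that $Q=o(\Lambda+\eps)$. Then \eqref{tra}
becomes
$$
\Lambda\,\eps^{-1}(N_1|b|^2+o(1))+\frac{\eps A}2\;b\cdot\nabla^2R(x_D)\,b
=o(\Lambda+\eps).
$$
By Corollary \ref{center}, the left side is at least $c(\Lambda+\eps)$ for large
$n$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p_0<p<p_*$ and let $u$ be a solution. The form $\cE(w,w)-p\int u^{p-1}w^2$ is
negative at $w=u$. On the subspace $\{\int u^pw=0\}$, which is orthogonal to $u$
for this form, it is at least $(1-1/\mu(u))\,\cE(w,w)$. With Theorem \ref{gap},
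this proves the statement about the linearized operator. The statement about
concentration follows from Theorem \ref{single}.

The passage from index one to uniqueness is a standard mountain pass argument
(compare \cite{Lin}, \cite{PS}). Consider $J(w)=\cE(w,w)$ on the complete $C^2$
manifold $\cM=\{w\in\cH:\int w_+^{p+1}=1\}$. Since $\cH$ embeds compactly in
$L^{p+1}$, the functional $J$ attains its minimum and satisfies the Palais--Smale
condition. Its critical points correspond bijectively, by multiplication with a
constant, to the solutions of \eqref{LE}. In particular a solution exists. The
Hessian of $J$ at a critical point is twice the form above, restricted to
$\{\int u^pw=0\}$. So every critical point is a nondegenerate local minimum.

Suppose $w_0\ne w_1$ are critical points. They are joined in $\cM$ by a normalized
segment. Let $c$ be the infimum, over paths in $\cM$ joining them, of the maximum
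of $J$ on the path. Then $c>\max\{J(w_0),J(w_1)\}$. The critical points at level
$c$ are isolated and form a compact set, so there are finitely many. Each has a
small neighborhood on which $J\ge c$ and on whose boundary $J\ge c+\theta$, for
some $\theta>0$. A path from $w_0$ to $w_1$ on which $J<c+\theta$ avoids all these
neighborhoods. The deformation lemma (\cite{St}, Chapter II) then pushes a nearly
optimal path below the level $c$, keeping its endpoints fixed. This contradicts
the definition of $c$.
\end{proof}

\section{Concluding Remarks}

\begin{rem}
The proofs in \S2 use scaling, rotation invariance and the positivity of the
killed density. They apply without change to $\alpha=2$ and $d\ge3$, and give a
short proof of the concavity theorem of \cite{CT}.
\end{rem}

\begin{rem}
Let $q_t$ and $q_D$ now be the Brownian densities, and let $0<s<d/2$. Up to a
constant, the Robin function of the $s$-th spectral power of the Dirichlet
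Laplacian is $\int_0^\infty t^{s-1}(q_t(0)-q_D(t,x,x))\,dt$. The proof of Theorem
\ref{loop} shows that this is a constant multiple of $E\rho_\Gamma(x)^{2s-d}$.
Theorem \ref{radius} and Corollary \ref{center} therefore hold for it, with
$m=d-2s$. The case $s=2$, $d\ge5$ is the biharmonic operator with Navier boundary
conditions. We have not studied the corresponding nonlinear problems.
\end{rem}

\begin{rem}
Theorem \ref{main} does not cover the whole subcritical range, and our argument
gives no explicit value of $p_0$. We do not know whether \eqref{LE} has only one
solution in every bounded convex domain for all $1<p<p_*$. By the last part of
\S4, it would be enough to prove $\mu(u)>1$ for every solution. Like the spectral
gap estimates of \cite{BK}, this is a weighted Poincar\'e inequality whose weight
is known only implicitly.
\end{rem}

\end{document}
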